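\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
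\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\iu}{\mathtt{i}}

\begin{document}

\title{Mirror symmetric Gamma conjecture\\ beyond the structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iritani showed that the mirror symmetric Gamma conjecture for the structure sheaf of a Fano manifold $F$ passes to the canonical bundle $K_F$ and to an anticanonical divisor $Y\subset F$. We extend this implication to all $K$-classes. We then show that the identity for the structure sheaf alone, in an algebraic family of mirrors, forces Hodge-theoretic mirror symmetry for the ambient cohomology of $Y$, with its Gamma rational structure and its polarization. This requires the even cohomology of $F$ below the middle degree to be generated by divisors, which is automatic when $Y$ is a threefold. We also derive the identity for the structure sheaf from the Gamma conjecture I and the equality of classical and quantum periods.
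\end{abstract}

\section{Overview}
Let $F$ be a Fano manifold with a Laurent polynomial mirror $W$. The mirror symmetric Gamma conjecture for $\cO_F$ equates the integral of $e^{-tW}$ over the positive real locus with the pairing of the $J$-function and the Gamma class. From this identity Iritani \cite{Iritani:Fano-CY} deduced one period formula for the total space $K_F$ and one for an anticanonical divisor $Y\subset F$. Both formulae concern structure sheaves, whereas the Gamma conjecture for Calabi-Yau manifolds \cite{Hosono, AGIS} predicts a cycle for every sheaf. We prove the following.
\begin{itemize}
\item[(1)] The passage from $F$ to $K_F$ and $Y$ works for every $K$-class, every cycle and every Laurent polynomial, with an explicit domain of convergence (Theorem \ref{thm:transfer}).
\item[(2)] The identity for $\cO_F$ alone produces mirror cycles for line bundles and for points. Suppose in addition that the even cohomology of $F$ below the middle degree is generated by divisors. Then the rational periods of the mirror of $Y$ are exactly the central charges of ambient $K$-classes, the intersection form is the Euler form, and the Hodge filtrations agree (Theorem \ref{thm:main}). For threefolds $Y$ this covers every coherent sheaf (Corollary \ref{cor:CY3}).
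\item[(3)] If $F$ satisfies the Gamma conjecture I, the identity for $\cO_F$ holds for every positive primitive Laurent polynomial having the correct period sequence (Theorem \ref{thm:GammaI}).
\end{itemize}
The main result is (2). For Picard rank one its mirror hypothesis is precisely that of \cite{Iritani:Fano-CY}. For higher rank we ask the mirrors to depend algebraically on the K\"ahler parameters. We assume no toric degeneration of $F$, and $W$ need not be non-degenerate or have a reflexive Newton polytope. Remark \ref{rem:open} says what is left open.

\section{Gamma conjectures for Fano manifolds}

\begin{para}
Throughout, $F$ is a Fano manifold of dimension $n\ge 2$, $m=n-1$ and $c_1=c_1(F)$. We write $H^*(F)$ for the even cohomology over $\C$, $(\cdot,\cdot)$ for the Poincar\'e pairing and $K(F)$ for the topological $K$-group. The Gamma class is $\hGamma_F=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $TF$, and $\Ch(V)=\sum_k(2\pi\iu)^k\ch_k(V)$. For $\tau\in H^2(F)$ let $U_\tau=(c_1\star_\tau)$ be quantum multiplication by $c_1$, and let $\rho_\tau$ be its spectral radius. Expand the $J$-function as $J_F(\tau,z)=e^{\tau/z}\sum_d e^{\tau\cdot d}J_d(z)$. The \emph{central charge} of $V\in K(F)$ and the \emph{quantum period} are
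\begin{align*}
\cI_V(\tau,t)&=\int_F J_F(\tau+c_1\log t,-1)\,\hGamma_F\Ch(V),\\
G_\tau(t)&=\int_F J_F(\tau+c_1\log t,1)\,[\pt]=\sum_{k\ge 0}g_k(\tau)\frac{t^k}{k!}.
\end{align*}
\end{para}

\begin{para}
We use the following standard facts \cite[\S 2]{Iritani:Int}, \cite[\S 2]{GGI}, written in the variable $t=1/z$. Put $\mu=(\deg-n)/2$. The quantum differential equation
\begin{equation}
\label{eq:QDE}
t\partial_t y=(\mu-tU_\tau)y,\qquad \partial_\xi y=-t\,\xi\star_\tau y\quad(\xi\in H^2(F))
\end{equation}
has solutions $y_\alpha$, depending linearly on $\alpha\in H^*(F)$, of the form
\begin{equation}
\label{eq:y}
y_\alpha(\tau,t)=t^\mu\sum_d e^{\tau\cdot d}\,t^{c_1\cdot d}L_d\,e^{-\tau}t^{-c_1}\alpha,\qquad L_0=\mathrm{id}.
\end{equation}
Here $d$ runs over effective classes and the $L_d$ are endomorphisms of $H^*(F)$. The function $t^{-n/2}y_{\pt}$ is a power series in $t$, and
\begin{align}
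\label{eq:yJ}
(y_\alpha,1)&=t^{n/2}\int_F J_F(\tau+c_1\log t,-1)\,\alpha,\\
\label{eq:pairing}
(y_\alpha(\tau,e^{\pi\iu}t),y_\beta(\tau,t))&=(e^{\pi\iu c_1}e^{\pi\iu\mu}\alpha,\beta).
\end{align}
For $\alpha=\beta=\hGamma_F$, the value of \eqref{eq:pairing} is $(2\pi)^n\chi(\cO_F)=(2\pi)^n$.
\end{para}

\begin{para}
Let $\GG=(\C^\times)^n$ and $\omega=d\log x_1\wedge\cdots\wedge d\log x_n$, and let $\ct$ denote the constant term. We call a Laurent polynomial $W$ on $\GG$ \emph{positive} if its coefficients are non-negative and the origin is an interior point of its Newton polytope. It then has a unique critical point on $(\R_{>0})^n$, a non-degenerate minimum, whose value we denote by $T$. We call $W$ \emph{primitive} if its exponents generate $\Z^n$. For a real class $\tau$ we consider three properties.

A positive $W$ satisfies the \emph{mirror symmetric Gamma conjecture} at $\tau$ if
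\begin{equation}
\label{eq:Gamma}
\int_{(\R_{>0})^n}e^{-tW}\omega=\cI_{\cO}(\tau,t)\qquad\text{for all }t>0.
\end{equation}
It is a \emph{weak Landau-Ginzburg model} at $\tau$ if
\begin{equation}
\label{eq:weakLG}
\ct(W^k)=g_k(\tau)\qquad\text{for all }k\ge 0.
\end{equation}
The third property involves no mirror. Following \cite{GGI, GHIKLS}, we say that $F$ satisfies the \emph{Gamma conjecture I at $\tau$} if $U_\tau$ has a simple eigenvalue $u$ whose real part exceeds that of every other eigenvalue, and $e^{ut}y_{\hGamma_F}(\tau,t)$ grows at most polynomially as $t\to+\infty$.
\end{para}

\begin{remark}
\label{rem:known}
The identity \eqref{eq:Gamma} is known for the standard mirrors of toric Fano manifolds and of complete intersections in them \cite{Iritani:Int, Iritani:periods}, and for the Rietsch mirrors of flag varieties \cite{Chow}. You \cite{You} treats a version for potentials built from theta functions. The Gamma conjecture I at $\tau=0$ is known for del Pezzo surfaces \cite{HKLY}, Fano threefolds of Picard rank one \cite{GZ}, Fano complete intersections in projective space \cite{GI, SS, Ke} and flag varieties \cite{Chow}. It fails at $\tau=0$ for some toric Fano manifolds \cite{GHIKLS}.
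\end{remark}

\section{Gamma conjecture for Calabi-Yau manifolds}

\begin{para}
Let $Y\subset F$ be a smooth anticanonical divisor and let $j\colon F\to K_F$ be the zero section. The $I$-functions \cite{CG} of $K_F$ and $Y$ are obtained from $J_F$ by multiplying $J_d(z)$ by $\prod_{k=0}^{c_1\cdot d-1}(-c_1-kz)$ and by $\prod_{k=1}^{c_1\cdot d}(c_1+kz)$ respectively. Put $\sigma=\tau-c_1\log s$ and $I=I_Y(\sigma,-1)$. For $V\in K(F)$ and $E\in K(Y)$ define
\[
\Pi^K_V=\int_{K_F}I_{K_F}(\sigma+\pi\iu c_1,-1)\,\hGamma_{K_F}\Ch(j_*V),\qquad
\Pi^Y_E=\int_Y I\,\hGamma_Y\Ch(E).
\]
These are power series in $1/s$ whose coefficients are polynomials in $\log s$. On the mirror side put $Z_s=W^{-1}(s)\subset\GG$ and $\Omega=s\,\omega/dW$.
\end{para}

\begin{theorem}
\label{thm:transfer}
Let $\tau\in H^2(F)$ and $V\in K(F)$. The series $\Pi^K_V$ and $\Pi^Y_{V|_Y}$ converge for $|s|>\rho_\tau$. Let $W$ be any non-constant Laurent polynomial over $\C$, and let $B_s\in H_n(\GG,Z_s)$, $s\gg0$, be a flat family of classes such that
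\[
\lim_{s\to+\infty}\int_{B_s}e^{-tW}\omega=\cI_V(\tau,t)\qquad\text{for all }t>0.
\]
Then for $s\gg0$, and hence on $|s|>\rho_\tau$ after analytic continuation,
\begin{equation}
\label{eq:CY}
2\pi\iu\int_{B_s}\omega=\Pi^K_V,\qquad \int_{\partial B_s}\Omega=\Pi^Y_{V|_Y}.
\end{equation}
\end{theorem}

The theorem of \cite[\S 4]{Iritani:Fano-CY} is the case where $W$ is positive, $V=\cO_F$, $s\gg 0$, and the cycles are
\[
B=(\R_{>0})^n\cap\{W\le s\},\qquad C=\partial B.
\]
Integrals over these cycles are real analytic in $s>T$. So in this case \eqref{eq:CY} holds as written for all $s>\max(\rho_\tau,T)$.

\begin{para}
\label{para:family}
Fix a real class $\tau_0$ and classes $p_1,\dots,p_\ell\in H^2(F,\Z)$, where $\ell\ge0$. Write $\tau=\tau_0+\sum_i p_i\log q_i$, and let $\Xi\subset H^2(F,\Z)$ be the subgroup generated by $c_1,p_1,\dots,p_\ell$. A \emph{positive family} is a Laurent polynomial $W_\tau$ in $(q,x)$ with non-negative coefficients whose restriction to $q=1$ is positive. It is then positive for all real $\tau$ in the family, that is, for all $q\in(\R_{>0})^\ell$. The family is \emph{primitive} if these polynomials are. For $\ell=0$ we have a single positive Laurent polynomial.

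Take a smooth projective toric compactification of $\GG$ whose fan refines the normal fan of the Newton polytope. The indeterminacy locus of $W_\tau$ lies in the boundary and contains no torus fixed point. Resolve it over the field $\C(q)$. For generic $q$ this gives a smooth projective variety $X\supset\GG$ with simple normal crossing boundary $D$, and a morphism $X\to\PP^1$ extending $W_\tau$. Let $D_\infty\subset D$ be the reduced fiber over $\infty$, and let $\bZ\supset Z=W_\tau^{-1}(s)$ be the fiber over $s$.

The form $\omega$ has at most simple poles on $X$, and each polar divisor defines a toric valuation. As the origin is interior to the Newton polytope, $W_\tau$ has a pole along every such divisor. Hence the poles of $\omega$ lie in $D_\infty$, and $\Omega$ is holomorphic on every smooth fiber $\bZ$.

Choose a dense Zariski open set $\cB\subset(\C^\times)^{\ell+1}$ of parameters $(q,s)$ over which $\bZ$ is smooth, $(X,D\cup\bZ)$ is a family of simple normal crossing pairs, and $\det(U_\tau-s)\ne0$. Fix a base point in $\cB$ with $q$ positive and $s\gg0$. Periods of flat classes are regarded as germs at this point. Identify $H_m(\bZ,\Q)$ with $H^m(\bZ,\Q)$. The \emph{transcendental part} $\VV\subset H_m(\bZ,\Q)$ is the smallest rational sub-local system on $\cB$ such that $[\Omega]$ is a section of $\VV\otimes\cO_\cB$.
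\end{para}

\begin{para}
Let $H_\amb$ be the image of $H^*(F)$ in $H^*(Y)$, and let $K_\amb$ be the image of $K(F)\otimes\Q$ in $K(Y)\otimes\Q$. The Poincar\'e pairing is non-degenerate on $H_\amb$ by the hard Lefschetz theorem. Consider the condition
\begin{equation}
\label{eq:generation}
\text{the algebra $H_\amb$ is generated by $\Xi$.}
\end{equation}
By the Lefschetz theorems it holds as soon as every even class on $F$ of degree less than $n$ is a polynomial in $\Xi$.

Let $\cF_A^{m-p}\subset H_\amb$ be the span of the derivatives of $I$ in $(q,s)$ of order at most $p$. Up to a scalar factor and the mirror map, $I$ is the $J$-function of $Y$ \cite{CG}. So under \eqref{eq:generation} and for $s\gg0$, $\cF_A^\bullet$ is the Hodge filtration of the ambient A-model of $Y$ \cite{Iritani:periods}, written in a flat frame.
\end{para}

\begin{theorem}
\label{thm:main}
Let $W_\tau$ be a positive family which satisfies \eqref{eq:Gamma} for all real $\tau$ in the family.
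\begin{itemize}
\item[\rm(1)] Let $V\in K(F)$ be an integral combination of line bundles with first Chern classes in $\Xi$. Then \eqref{eq:CY} holds for a class $B_V\in H_n(\GG,Z;\Z)$ which is an integral combination of monodromy translates of $B$.
\item[\rm(2)] The family satisfies \eqref{eq:weakLG}, and there is an integral cycle $\gamma$ in $Z$ with $\int_\gamma\Omega=\Pi^Y_{\cO_\pt}$. Every period of $\Omega$ on $\bZ$ has the form $\int_Y I\beta$ with $\beta\in H_\amb$.
\item[\rm(3)] Assume \eqref{eq:generation}. There is a unique isomorphism $K_\amb\to\VV$, $E\mapsto C_E$, such that
\[
\int_{C_E}\Omega=\int_Y I\,\hGamma_Y\Ch(E).
\]
It satisfies
\[
C_E\cdot C_{E'}=(-1)^{m(m-1)/2}\chi(E,E').
\]
For $s\gg0$, the transpose $\VV_\C^*\to H_\amb$ of $\hGamma_Y\Ch(E)\mapsto C_E$ carries the Hodge filtration to $\cF_A^\bullet$. We have $C_{\cO_\pt}=[\gamma]$. If the family is primitive, then $C_{\cO_Y}=[C]$, and $C_{V|_Y}$ is the integral class $[\partial B_V]$ for all $V$ as in {\rm(1)}.
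\end{itemize}
\end{theorem}

If $n=4$ and $\Xi$ spans $H^2(F)$, then \eqref{eq:generation} holds and $K_\amb=K(Y)\otimes\Q$. We obtain:

\begin{corollary}
\label{cor:CY3}
Let $Y$ be an anticanonical Calabi-Yau threefold in a Fano fourfold $F$. Suppose that $\Xi$ spans $H^2(F)$ and that a positive family satisfies \eqref{eq:Gamma}. Then $K(Y)\otimes\Q$, with its Euler form and its A-model variation of Hodge structure, is isomorphic to the transcendental part of $H_3(\bZ,\Q)$ with the negative of its intersection form. For every coherent sheaf $E$ on $Y$ we have $\int_{C_E}\Omega=\Pi^Y_E$.
\end{corollary}

The next result supplies the hypothesis of these theorems.

\begin{theorem}
\label{thm:GammaI}
Let $W_\tau$ be a primitive positive family satisfying \eqref{eq:weakLG}. Suppose that $F$ satisfies the Gamma conjecture I at one real point of the family. Then \eqref{eq:Gamma} holds at every real point of the family.
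\end{theorem}

\begin{example}
Let $F$ be one of the manifolds in Remark \ref{rem:known} for which the Gamma conjecture I is known. Taking $\ell=0$, we find that \eqref{eq:Gamma} and \eqref{eq:CY} hold for \emph{every} primitive positive weak Landau-Ginzburg model of $F$ at $\tau=0$. By \cite{Tonkonog}, this includes the disc potential of any monotone Lagrangian torus in $F$, provided that the potential is positive and primitive. For threefolds of Picard rank one and for complete intersections of dimension at least three in projective space, \eqref{eq:generation} holds with $\ell=0$, so all of Theorem \ref{thm:main} applies. By \cite{Chow}, all of it also applies to a full flag variety with the Rietsch mirror, written in a positive torus chart.
\end{example}

\begin{remark}
For toric hypersurfaces, the isomorphism in Theorem \ref{thm:main}(3) is due to Iritani \cite{Iritani:periods}, who also identifies the integral lattices. Ambient line bundles on them are treated tropically in \cite{AGIS}. Part (1) uses the monodromy argument of \cite{Iritani:Int, Iritani:periods}. Theorem \ref{thm:GammaI} goes in the direction opposite to \cite{GI}, where the Gamma conjecture I is derived from \eqref{eq:Gamma}. The link between the Gamma class and conifold monodromy was developed in \cite{GZ, BV, Kerr}.
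\end{remark}

\begin{remark}
\label{rem:open}
Theorem \ref{thm:main}(3) is false without \eqref{eq:generation}. The duality automorphism of $\mathrm{Gr}(3,6)$ exchanges the dual tautological bundle and the quotient bundle. Their restrictions to $Y$ therefore have equal central charges, although their classes $\ch_2$ differ.

Two natural statements are not proved here. We do not determine the whole lattice of integral classes in $\VV$. We also do not know whether \eqref{eq:weakLG} implies \eqref{eq:Gamma} for primitive positive $W$ when the Gamma conjecture I is not assumed.
\end{remark}

\section{Inverse Laplace transformation and a proof of Theorem \ref{thm:transfer}}

\begin{para}
A \emph{logarithmic series} in $t$ is a formal sum $\sum c_{a,i}t^a(\log t)^i$ in which $i$ is bounded and $a$ runs over rational numbers that are bounded below and have a common denominator. Define a linear map $\cH$ termwise by
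\[
\cH\bigl(t^a(\log t)^i\bigr)=\frac{\partial^i}{\partial a^i}\,\frac{s^{-a-1}}{\Gamma(-a)}.
\]
The zeros of $1/\Gamma(-a)$ are simple and lie at $a=0,1,2,\dots$. Thus $\cH$ maps logarithmic series in $t$ onto logarithmic series in $1/s$, and its kernel is $\C[\![t]\!]$. It satisfies
\begin{equation}
\label{eq:rules}
\cH(tf)=\partial_s\cH(f),\qquad \cH(\partial_tf)=-s\,\cH(f).
\end{equation}
By definition,
\[
\cH(\cI_V/t)=\sum_d e^{\tau\cdot d}\int_F e^{-\tau}J_d(-1)\frac{s^{c_1-c_1\cdot d}}{\Gamma(1+c_1-c_1\cdot d)}\,\hGamma_F\Ch(V).
\]
We have $\hGamma_{K_F}=\hGamma_F\Gamma(1-c_1)$ and $\hGamma_Y=\hGamma_F/\Gamma(1+c_1)$. Integration against $\Ch(j_*V)$ on $K_F$ is integration against $\Ch(V)(e^{2\pi\iu c_1}-1)/c_1$ on $F$. The identities
\[
\frac{\Gamma(1+c_1)}{\Gamma(1+c_1-k)}=\prod_{i=0}^{k-1}(c_1-i),\qquad
e^{-\pi\iu c_1}\Gamma(1-c_1)\frac{e^{2\pi\iu c_1}-1}{c_1}=\frac{2\pi\iu}{\Gamma(1+c_1)}
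\]
now give the first formula below, and applying $s\partial_s$ gives the second:
\begin{equation}
\label{eq:H-Pi}
\Pi^K_V=2\pi\iu\,\cH(\cI_V/t),\qquad \Pi^Y_{V|_Y}=s\,\cH(\cI_V)=\frac{s\,\partial_s\Pi^K_V}{2\pi\iu}.
\end{equation}
\end{para}

The system \eqref{eq:second} below is Dubrovin's second structure connection \cite{Dubrovin}; see \cite{IMM} for its relation to $K_F$ and $Y$.

\begin{proposition}
\label{prop:stable}
The series $\int_YI\beta$ with $\beta\in H_\amb$ converge locally uniformly on $\{|s|>\rho_\tau\}$. The space $\cS$ of their germs is preserved by analytic continuation along any loop in $(e^\tau,s)$ on which $s\det(U_\tau-s)\ne0$.
\end{proposition}
\begin{proof}
Put $w_\alpha=t^{-n/2}y_\alpha$ and $w_*=w_\pt\log t$. By \eqref{eq:QDE} and \eqref{eq:rules}, each $\hat w=\cH(w_\alpha)$ is a formal solution of
\begin{equation}
\label{eq:second}
(U_\tau-s)\partial_s\hat w=\bigl(\mu-\tfrac n2+1\bigr)\hat w,\qquad \partial_\xi\hat w=-\xi\star_\tau\partial_s\hat w.
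\end{equation}
The series $w_*$ satisfies the same equations as $w_\alpha$ up to the power series $w_\pt$, so $\cH(w_*)$ is also a formal solution. The first equation in \eqref{eq:second} is Fuchsian at $s=\infty$ and has no other singular point in $|s|>\rho_\tau$. Hence these formal solutions converge there, locally uniformly in $\tau$.

We claim that the $\cH(w_\alpha)$ with $\alpha\in H^{<2n}(F)$, together with $\cH(w_*)$, span all solutions. By counting dimensions, it suffices to show that $w_\alpha+cw_*$ is a power series only when $\alpha=0$ and $c=0$. Suppose that $\alpha\ne 0$ has lowest component $\alpha_k\in H^{2k}(F)$, where $k<n$. By \eqref{eq:y}, the $H^{2k}$-component of $w_\alpha+cw_*$ is $t^{k-n}(\alpha_k+o(1))$ as $t\to0$, which is unbounded. So $\alpha=0$, and then $c=0$.

By \eqref{eq:yJ} and \eqref{eq:H-Pi}, the functions $s\,(\cH(w_\alpha),1)$ span $\cS$. Since $\cH(t^k\log t)=-(-1)^kk!\,s^{-k-1}$ and $(w_\pt,1)=G_\tau(-t)$, we also have
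\[
s\,(\cH(w_*),1)=-\sum_k g_k(\tau)s^{-k}=-\int_YI\,[\pt]\ \in\cS.
\]
Thus $\cS$ consists of the functions $s\,(\hat w,1)$ for \emph{all} solutions $\hat w$ of \eqref{eq:second}. This system is single-valued in $(e^\tau,s)$ and regular where $\det(U_\tau-s)\ne0$, so $\cS$ is preserved by continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Proposition \ref{prop:stable} gives the convergence of $\Pi^Y_{V|_Y}$. That of $\Pi^K_V$ follows from \eqref{eq:H-Pi} by termwise integration.

Put $\varphi(s)=\int_{B_s}\omega$, so that $s\varphi'(s)=\int_{\partial B_s}\Omega$. By the regularity of the Gauss-Manin connection and the monodromy theorem, $\varphi$ is a convergent logarithmic series in $1/s$ for $s\ge s_0\gg0$. The derivative of $\int_{B_s}e^{-tW}\omega$ in $s$ is $e^{-ts}\varphi'(s)$. Integrating by parts, we get
\begin{equation}
\label{eq:truncated}
\frac{\cI_V}{t}=\int_{B_{s_0}}\frac{e^{-tW}-e^{-ts_0}}{t}\,\omega+\int_{s_0}^\infty e^{-ts}\varphi(s)\,ds.
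\end{equation}
The first term is entire in $t$. For the second we use the identity
\[
t^a-\int_{s_0}^\infty e^{-ts}\frac{s^{-a-1}}{\Gamma(-a)}\,ds=\sum_{k\ge0}\frac{(-t)^k s_0^{k-a}}{k!\,(k-a)\Gamma(-a)}.
\]
It is clear for $\Re a<0$, and its right-hand side is entire in $(a,t)$. Differentiating in $a$, we see that $\int_{s_0}^\infty e^{-ts}\cH(f)\,ds-f$ is entire for every finite logarithmic series $f$. A remainder $O(s^{-k-2})$ in $\varphi$ contributes a function of class $C^k$ on $t\ge0$. Hence the last term of \eqref{eq:truncated} has an asymptotic expansion as $t\to+0$ whose image under $\cH$ is $\varphi$. So $\cH(\cI_V/t)=\varphi$, and \eqref{eq:H-Pi} gives \eqref{eq:CY}.
\end{proof}

\section{The transcendental part of the mirror}

In this section $W_\tau$ is any positive family, and no relation to $F$ is used. We take $q$ positive and close to the base point, and write $W=W_\tau$. Let $M$ be the monodromy along a large anti-clockwise circle in the $s$-plane. Let $H_{\mathrm{u}}\subset H_m(\bZ,\Q)$ be its generalized eigenspace for the eigenvalue $1$.

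\begin{lemma}
\label{lem:torus}
For $|s|\gg0$ there is an $M$-invariant integral $m$-cycle $\gamma$ in $Z$ with the following properties.
\begin{itemize}
\item[\rm(a)] For every Laurent polynomial $f$, the difference
\[
\int_\gamma\frac{f\omega}{dW}-(2\pi\iu)^m\sum_{k\ge0}\ct(fW^k)s^{-k-1}
\]
is a polynomial in $s$. It vanishes for $f=1$.
\item[\rm(b)] $C\cdot\gamma=(-1)^{m(m-1)/2}$.
\item[\rm(c)] The class of $\gamma$ spans $(M-1)^mH_{\mathrm{u}}$.
\end{itemize}
\end{lemma}
\begin{proof}
At a torus fixed point there are monomial coordinates $\zeta$ in which $W=\zeta^{-h}W_0(\zeta)$. Here all $h_i$ are positive, and $W_0$ is a real polynomial with $W_0(0)>0$. In the local coordinates $\eta=(\zeta_1W_0^{-1/h_1},\zeta_2,\dots,\zeta_n)$ we have $W=\eta^{-h}$ and $\omega=\pm(1+O(|\eta|))\bigwedge_i d\log\eta_i$, and the positive real locus is $\{\eta_i>0\}$. The torus $\{|\eta_1|=\cdots=|\eta_n|=\epsilon\}$ fibers over the circle $|s|=\epsilon^{-\sum h_i}$. Let $\gamma$ be the fiber over $s$, oriented so that $\iu^{-m}\Omega$ has positive real part on it.

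(a) The integral is a single-valued function of $s$ near $\infty$. Its coefficient of $s^{-k-1}$ is $(2\pi\iu)^{-1}$ times the integral of $fW^k\omega$ over the torus. This equals $(2\pi\iu)^m$ times the constant term in the expansion of $f\zeta^{-kh}W_0^k$ at $\zeta=0$. That constant term is $\ct(fW^k)$ for $k\ge0$. It vanishes for $k\ll0$, and for all $k<0$ if $f=1$.

(b) The two cycles meet only at $\eta=(\epsilon,\dots,\epsilon)$. If $e_1,\dots,e_m$ is an oriented tangent basis of $C$ there, then $\iu e_1,\dots,\iu e_m$ is one of $\gamma$. This gives the sign. In particular $[\gamma]\ne0$.

(c) We use the limit mixed Hodge structure $H^m_{\lim}$ at $s=\infty$; see \cite[Chapters 11, 12]{PS}. Let $N$ be the logarithm of the unipotent part of $M$. The weight filtration $\sW_\bullet$ is the monodromy filtration, so $N^{m+1}=0$, $\sW_{2m-1}=\ker N^m$ and $\sW_0=\operatorname{im}N^m$.

The cycle $\gamma$ lies in the Milnor fiber of $1/W=\eta^h$ at $\eta=0$. The $m$-th cohomology of this Milnor fiber is pure of weight $2m$, and the restriction from $H^m_{\lim}$ is a morphism of mixed Hodge structures. Thus $\gamma$ annihilates $\ker N^m$, so it lies in the image of $N^m$ on homology. Being $M$-invariant, it lies in $N^mH_{\mathrm{u}}=(M-1)^mH_{\mathrm{u}}$.

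It remains to show that this space has dimension at most one. Dually, it suffices to bound the $M$-invariant part of $\sW_0H^m_{\lim}$. By the local invariant cycle theorem and strictness, this part is a quotient of $\sW_0H^m(D_\infty)=H^m(\Delta(D_\infty))$, where $\Delta$ denotes the dual complex. Now $\Delta(D_\infty)$ is a subcomplex of the $m$-dimensional complex $\Delta(D)$. Hence $H^m(\Delta(D_\infty))$ is a quotient of
\[
H^m(\Delta(D))=\sW_0H^m(D)\cong\sW_0H^n_c(\GG)=\Q.
\]
The middle isomorphism comes from the exact sequence of the pair $(X,D)$, since $H^m(X)$ and $H^n(X)$ are pure of positive weight.
\end{proof}

The local system of the classical period is described as an irreducible summand in \cite[Remark 3.4]{CCGGK}. For reflexive polynomials, a maximal Jordan block is used in \cite[\S 3]{Kerr} to single out a rational summand. Lemma \ref{lem:torus}(c) lets us use this idea without knowing that $h^{m,0}(\bZ)=1$.

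\begin{proposition}
\label{prop:irreducible}
The transcendental part $\VV$ is absolutely irreducible and contains $[\gamma]$. It is a sub-variation of Hodge structure, and $H_m(\bZ,\Q)=\VV\oplus\VV^\perp$ with respect to the intersection form. The periods of $\Omega$ vanish on $\VV^\perp$.
\end{proposition}
\begin{proof}
Let $\VV'$ be the rational local system generated by $[\gamma]$. By Deligne's theorem \cite{Deligne}, $H_m(\bZ,\C)$ is a direct sum of irreducible local systems on $\cB$, and its isotypic components are compatible with the Hodge decomposition. By Lemma \ref{lem:torus}(c), exactly one summand has a unipotent Jordan block of size $m+1$ for $M$, and this summand contains $[\gamma]$. So it equals $\VV'_\C$, and it is an isotypic component. The dual of $\VV'$ also has such a block, so all other summands are orthogonal to $\VV'$. Thus $H_m(\bZ,\Q)=\VV'\oplus\VV'^\perp$ as variations of Hodge structure. It remains to show that $[\Omega]$ lies in the first summand, for then $\VV=\VV'$.

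Decompose $\Omega=\Omega'+\Omega''$ accordingly. Both terms are holomorphic $m$-forms on $\bZ$ depending holomorphically on the parameters, and $\int_{\bZ}\Omega'\wedge\overline{\Omega''}=0$. So on each fiber the $L^2$-norm of $\Omega''$ is at most that of $\Omega$. For fixed $q$, the ratio $g=\Omega''/\Omega$ is a holomorphic function on the complement of finitely many fibers in $\GG$. Since $\omega=d\log W\wedge\Omega$, the Fubini theorem gives
\[
\int_{|W|\le R}|g|^2\,|\omega\wedge\overline\omega|\le\int_{|W|\le R}|\omega\wedge\overline\omega|=O\bigl((\log R)^n\bigr).
\]
To see the last estimate, cover $X$ by finitely many normal crossing charts. The form $\omega$ has at most simple poles, all along $D_\infty$, and on $\{|W|\le R\}$ the local equation of each component of $D_\infty$ has absolute value at least $\mathrm{const}/R$.

Thus $g$ is locally square integrable, and so it extends holomorphically to $\GG$. For some $c>0$ and all large $R$, the set $\{|W|\le R\}$ contains $\{R^{-c}\le|x_i|\le R^c\}$. By Parseval's identity, a non-constant term in the Laurent series of $g$ would make the left-hand side grow like a positive power of $R$. Hence $g$ is constant, and $\Omega''=g\Omega$ gives $g\Omega'=0$. But $\Omega'\neq0$, because $\int_\gamma\Omega\ne0$. So $\Omega''=0$ for positive $q$ near the base point, and hence on all of $\cB$.
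\end{proof}

\begin{para}
\label{para:Morse}
Suppose now that $W$ is primitive. We compare the compact torus with the positive real locus near the minimum of $W$. After rescaling $x$, we may assume that the minimum is attained at $x=1$. Choose holomorphic coordinates $v$ centered there, real and positively oriented on $(\R_{>0})^n$, in which $W=T+\sum v_i^2$. For a Laurent polynomial $f$ write $f\omega=g(v)\,dv_1\cdots dv_n$, and put
\[
\phi_f(r)=\frac12\int_{S^m}g(\sqrt r\,e)\,de.
\]
This is a convergent power series in $r$, and $\phi_1(0)>0$. In polar coordinates we get, for small $s-T>0$,
\begin{equation}
\label{eq:vanishing}
\int_C\frac{f\omega}{dW}=(s-T)^{n/2-1}\phi_f(s-T).
\end{equation}

On $(S^1)^n$ we have $|W|\le T$, and by primitivity $\Re W<T$ except at $x=1$. Near that point the torus is a graph $v=a(\theta)+\iu\theta$ with $a$ real and $a=O(|\theta|^2)$. Multiply $a$ by a cut-off function with values in $[0,1]$ which vanishes near $0$ and equals $1$ outside a small ball. This deforms the torus within $\{\Re W\le T\}$. The result is the union of a disc $\{v=\iu\theta:|\theta|^2\le\delta\}$ and a compact chain $\Sigma$ on which $\Re W<T$. So for any function $\Phi$ holomorphic near the half-plane $\{\Re\le T\}$,
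\begin{equation}
\label{eq:compact}
\frac1{(2\pi\iu)^n}\int_{(S^1)^n}f\Phi(W)\omega
=\frac1{(2\pi)^n}\int_0^\delta\Phi(T-r)r^{n/2-1}\phi_f(-r)\,dr
+\frac1{(2\pi\iu)^n}\int_\Sigma f\Phi(W)\omega.
\end{equation}
\end{para}

\begin{proposition}
\label{prop:conifold}
If $W$ is primitive, then $[C]\in\VV$.
\end{proposition}
\begin{proof}
Consider the loop which runs from the base point along the real axis towards $T$, turns once anti-clockwise around $T$, and returns. We make small detours around the finitely many values of $s$ outside $\cB$. They do not affect the periods of $C$, which are holomorphic near $(T,\infty)$.

Take $\Phi(W)=1/(s-W)$ in \eqref{eq:compact}. The left-hand side is the series $\sum_k\ct(fW^k)s^{-k-1}$, which is holomorphic for $|s|>T$. The integral over $\Sigma$ is holomorphic near $s=T$. When $s$ turns around $T$, the integral $\int_0^\delta r^{n/2-1}\phi_f(-r)(s-T+r)^{-1}dr$ picks up a residue at $r=T-s$ and increases by $2\pi\iu\cdot\iu^n(s-T)^{n/2-1}\phi_f(s-T)$. By Lemma \ref{lem:torus}(a) and \eqref{eq:vanishing}, continuation along the loop therefore adds $(-1)^n\int_Cf\omega/dW$ to $\int_\gamma f\omega/dW$.

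The forms $f\omega/dW$ span $H^m(Z,\C)$, because $Z$ is smooth and affine. Hence the loop sends $[\gamma]$ to $[\gamma]+(-1)^n[C]$, and $[C]$ lies in $\VV$.
\end{proof}

\section{Monodromy and a proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part (1)]
By Theorem \ref{thm:transfer}, the identities \eqref{eq:CY} hold for $B$ and $\cO_F$ when $q$ is positive. They therefore hold as identities of holomorphic germs. The inclusion of $\cD=\{|s|>\rho_\tau\}$ in $(\C^\times)^{\ell+1}$ is a homotopy equivalence. As $\cD\setminus\cB$ is a proper analytic subset of $\cD$, the map $\pi_1(\cD\cap\cB)\to\pi_1(\cD)$ is onto.

So for a line bundle $\cL$ with $c_1(\cL)\in\Xi$, some loop in $\cD\cap\cB$ changes $\sigma$ to $\sigma-2\pi\iu c_1(\cL)$. The series in \eqref{eq:CY} converge along this loop, and the $I$-functions are multiplied by $\Ch(\cL)$. The translate $B_\cL$ of $B$ thus satisfies \eqref{eq:CY} for $V=\cL$. The general case follows by linearity.
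\end{proof}

\begin{proof}[Proof of part (2)]
Write $[C]=C_{\mathrm{u}}+C'$, where $C_{\mathrm{u}}\in H_{\mathrm{u}}$ and $C'$ lies in the sum of the other generalized eigenspaces of $M$. The class $C'$ is obtained from $[C]$ by applying a polynomial in $M$ which is divisible by $(M-1)^{m+1}$. Since $M$ multiplies $I$ by $e^{2\pi\iu c_1}$, the operator $(M-1)^{m+1}$ kills $\int_C\Omega=\Pi^Y_{\cO_Y}$. So $C'$ has period zero.

By Lemma \ref{lem:torus}(c), $(M-1)^mC_{\mathrm{u}}=a[\gamma]$ for some $a\in\Q$. Taking periods and using Lemma \ref{lem:torus}(a), we find
\[
a(2\pi\iu)^m\sum_k\ct(W_\tau^k)s^{-k}=\int_YI\,\hGamma_Y(e^{2\pi\iu c_1}-1)^m=(2\pi\iu)^m\Bigl(\int_Fc_1^n\Bigr)\sum_kg_k(\tau)s^{-k}.
\]
The terms with $k=0$ give $a=\int_Fc_1^n\ne0$. This proves \eqref{eq:weakLG} for positive $q$ near the base point. It then holds for all $q$, since both sides are Laurent polynomials in $q$. It also follows that $\int_\gamma\Omega=\Pi^Y_{\cO_\pt}$.

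From now on we restrict the functions in $\cS$ to the family. By Proposition \ref{prop:irreducible}, every period of $\Omega$ is a linear combination of analytic continuations of $\int_\gamma\Omega$. These lie in $\cS$ by Proposition \ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of part (3)]
We first construct the isomorphism. The classes $\xi\in\Xi$ are realized by constant vector fields $\partial_\xi$ in the coordinates $(\log q,\log s)$, with $\partial_\xi\sigma=\xi$. As $s\to\infty$,
\begin{equation}
\label{eq:leading}
e^\sigma\,\partial_{\xi_1}\cdots\partial_{\xi_k}I=(-1)^k\xi_1\cdots\xi_k+O(1/s).
\end{equation}
By \eqref{eq:generation}, the derivatives of $I$ span $H_\amb$ for $s\gg0$. Hence $\beta\mapsto\int_YI\beta$ is injective on $H_\amb$, and $E\mapsto\Pi^Y_E$ is an isomorphism $K_\amb\otimes\C\to\cS$.

By part (2), taking periods gives a non-zero map $\VV_\C\to\cS$. Its kernel is invariant under monodromy, so it is injective by Proposition \ref{prop:irreducible}. For $V$ as in part (1), the orthogonal projection of $[\partial B_V]$ to $\VV$ is a rational class with period $\Pi^Y_{V|_Y}$. These classes $V|_Y$ span $K_\amb$ by \eqref{eq:generation}. Thus $\VV_\C\to\cS$ is an isomorphism, and it matches $\VV$ with $K_\amb$. This defines $C_E$ uniquely. Moreover $C_{\cO_\pt}=[\gamma]$, and $C_{\cO_Y}$ is the projection of $[C]$. In the primitive case, $[C]$ and its translates already lie in $\VV$ by Proposition \ref{prop:conifold}, so no projection is needed.

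Next we compare the Hodge filtrations. Identify $\VV_\C^*$ with $H_\amb$ by the transpose, so that $\Omega$ corresponds to $I$. Let $\cF^\bullet$ be the Hodge filtration of the mirror. Griffiths transversality gives $\cF_A^{m-p}\subset\cF^{m-p}$. By \eqref{eq:leading}, $\dim\cF_A^{m-p}\ge\dim H_\amb^{\le2p}$ for $s\gg0$. On the other hand, Hodge symmetry and Poincar\'e duality give
\[
\dim\cF^{m-p}+\dim\cF^{p+1}=\dim H_\amb=\dim H_\amb^{\le2p}+\dim H_\amb^{\le2(m-p-1)}.
\]
So all the inequalities are equalities, and $\cF^\bullet=\cF_A^\bullet$.

Finally we compare the pairings. The cup product on $\VV_\C^*$ defines a constant non-degenerate bilinear form $Q$ on $H_\amb$. It is invariant under monodromy, hence under multiplication by $e^{2\pi\iu\xi}$ for $\xi\in\Xi$. Taking logarithms, we get $Q(\xi a,b)=-Q(a,\xi b)$. By \eqref{eq:generation},
\[
Q(a,b)=\lambda(a^\vee b),\qquad\text{where }\lambda=Q(1,\cdot)\text{ and }a^\vee=(-1)^{\deg/2}a.
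\]
In particular $Q(e^\sigma a,e^\sigma b)=Q(a,b)$. The relation $Q(\cF^m,\cF^1)=0$ gives $Q(I,\partial_{\xi_1}\cdots\partial_{\xi_k}I)=0$ for $k<m$. Letting $s\to\infty$ and using \eqref{eq:leading}, we get $\lambda(\xi_1\cdots\xi_k)=0$ for $k<m$. So $\lambda$ is a multiple of $\int_Y$.

Passing to the dual form, we see that $C_E\cdot C_{E'}$ is a constant multiple of
\[
\int_Y\bigl(\hGamma_Y\Ch(E)\bigr)^\vee\,\hGamma_Y\Ch(E')=(2\pi\iu)^m\chi(E,E'),
\]
where the equality is the Riemann-Roch theorem. To find the constant, take $E=\cO_Y$ and $E'=\cO_\pt$. Then $\chi(E,E')=1$, while $C_E\cdot C_{E'}=C\cdot\gamma=(-1)^{m(m-1)/2}$ by Lemma \ref{lem:torus}(b) and the fact that $[\gamma]\in\VV$.
\end{proof}

\section{Asymptotic expansions and a proof of Theorem \ref{thm:GammaI}}

The idea is that, on either side of mirror symmetry, the asymptotic expansion of the period as $t\to+\infty$ determines the corresponding side of \eqref{eq:Gamma}.

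\begin{para}
\label{para:recessive}
Let $\tau$ be real, and suppose that $U=U_\tau$ has a simple eigenvalue $u$ whose real part exceeds that of every other eigenvalue. Then $u$ is real. Let $\psi_0$ be an eigenvector. The line $\C\psi_0$ is a direct factor of the quantum cohomology algebra, so $(\psi_0,\psi_0)\ne0$ and $(\psi_0,1)\ne0$. Since $\mu$ is skew-adjoint, $(\mu\psi_0,\psi_0)=0$.

We construct the smallest solution by a Laplace integral, as in \cite[\S 2.5]{GGI}. The first equation of \eqref{eq:second} has a simple pole at $s=u$. The residue has image in $\C\psi_0$ and acts on $\psi_0$ by $n/2-1\ge0$. The Frobenius method therefore gives a solution
\[
\hat v(s)=\sum_{k\ge0}\psi_k\,(s-u)^{n/2-1+k}.
\]
It extends to $\Re s>u$ with polynomial growth at infinity. Put
\[
v(t)=t^{n/2}\int_u^\infty e^{-ts}\hat v(s)\,ds.
\]
Integration by parts shows that $v$ solves the first equation of \eqref{eq:QDE}; the boundary term vanishes because $(U-u)\psi_0=0$. Rotating the ray of integration and applying Watson's lemma, we obtain
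\[
e^{ut}v(t)\sim\Psi(t):=\sum_{k\ge0}\Gamma\bigl(\tfrac n2+k\bigr)\psi_kt^{-k}\qquad(t\to\infty,\ |\arg t|<\pi).
\]

Along any ray to $t=\infty$, the equation splits into a block of rank one for $u$ and a block for the other eigenvalues, by a gauge transformation having an asymptotic expansion \cite[Theorem 12.2]{Wasow}. Let $\kappa>0$ be such that all other eigenvalues have real part less than $u-\kappa$. The splitting gives two facts as $t\to+\infty$.
\begin{itemize}
\item[(i)] Every solution which is $O(e^{-(u-\kappa)t})$ is a multiple of $v$.
\item[(ii)] For every solution $y$ there is $b\in\C$ such that $e^{-ut}y(e^{\pi\iu}t)\sim b\,\Psi(-t)$.
\end{itemize}
\end{para}

\begin{proof}[Proof of Theorem \ref{thm:GammaI}]
Let $\tau$ be a real point of the family at which the Gamma conjecture I holds, and put $W=W_\tau$. By (i) we may normalize $\psi_0$ so that $y_{\hGamma_F}=v$. Let $\Psi_0$ be the constant term of $\Psi$.

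Apply \eqref{eq:pairing} with $\alpha=\beta=\hGamma_F$, and let $t\to\infty$ along $\arg t=-\pi/2$. This gives $(\Psi_0,\Psi_0)=(2\pi)^n$. Next apply it with $\alpha=[\pt]$ and $\beta=\hGamma_F$, and let $t\to+\infty$. If $b$ is the constant in (ii) for $y_\pt$, this gives $b\,(\Psi_0,\Psi_0)=\iu^n$. By \eqref{eq:yJ} we have $(y_\pt(e^{\pi\iu}t),1)=\iu^nt^{n/2}G_\tau(t)$. Therefore
\[
t^{n/2}G_\tau(t)\sim\frac{e^{ut}}{(2\pi)^n}\sum_{k\ge0}(-1)^k\,\Gamma\bigl(\tfrac n2+k\bigr)(\psi_k,1)\,t^{-k}.
\]

Now write $\phi_1(r)=\sum_ka_kr^k$, and take $f=1$ and $\Phi(W)=e^{tW}$ in \eqref{eq:compact}. By \eqref{eq:weakLG} the left-hand side is $G_\tau(t)$. The integral over $\Sigma$ is exponentially smaller than $e^{Tt}$, so Watson's lemma gives
\[
t^{n/2}G_\tau(t)\sim\frac{e^{Tt}}{(2\pi)^n}\sum_{k\ge0}(-1)^k\,\Gamma\bigl(\tfrac n2+k\bigr)a_k\,t^{-k}.
\]
Both leading coefficients are non-zero. Hence $u=T$ and $(\psi_k,1)=a_k$ for all $k$. By \eqref{eq:vanishing}, this says that
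\[
(\hat v(s),1)=\int_C\frac{\omega}{dW}
\]
for small $s-T>0$. Both sides are real analytic on $(T,\infty)$, so they agree on the whole interval. Multiply by $e^{-ts}$ and integrate. The left-hand side gives $t^{-n/2}(y_{\hGamma_F},1)=\cI_\cO(\tau,t)$, and the right-hand side gives $\int_{(\R_{>0})^n}e^{-tW}\omega$. This proves \eqref{eq:Gamma} at $\tau$.

It remains to vary the parameter. Let $\tau'$ be real and close to $\tau$. The second equation of \eqref{eq:QDE} gives
\[
\|y_{\hGamma_F}(\tau',t)\|\le e^{c|\tau'-\tau|t}\,\|y_{\hGamma_F}(\tau,t)\|\qquad(t>0)
\]
for a constant $c$. By (i) and the continuity of the eigenvalues, the Gamma conjecture I holds at $\tau'$. (This is the local case of a theorem of Hu, Ke, Li and Su \cite{HKLS}.) So \eqref{eq:Gamma} holds on a non-empty open subset of $(\R_{>0})^\ell$. For fixed $t>0$ both sides of \eqref{eq:Gamma} are real analytic in $q\in(\R_{>0})^\ell$, and so it holds everywhere.
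\end{proof}

\end{document}
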